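\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\SW}{\mathrm{SW}}

\title[Surface bundles without any embedding in symplectic 4-manifolds]{Hyperbolic surface bundles without any embedding in symplectic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every even $g\geq 2$, we find infinitely many closed hyperbolic 3-manifolds that fiber over the circle with fiber of genus $g$ and embed in no closed symplectic 4-manifold. They are nonorientable, as such examples must be. The proof combines Taubes' theorems on a double cover of the 4-manifold with a computation of Heegaard Floer homology in torsion $\spinc$ structures.
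\end{abstract}

\maketitle

\begin{introtheorem}\label{thm:symplectic}
For every even $g\geq 2$, there are infinitely many closed hyperbolic 3-manifolds which fiber over the circle, with fiber the orientable surface of genus $g$, and which have no smooth embedding in any closed symplectic 4-manifold.
\end{introtheorem}

The monodromies are explicit. Put $k=g+1$ and let $\Sigma$ be the compact Riemann surface $y^2=x^{2k}-1$, with hyperelliptic involution $h(x,y)=(x,-y)$. The branch points cut the circle $|x|=1$ into $2k$ arcs. Their preimages are simple closed curves, which we label $u_1,v_1,\dots,u_k,v_k$ in cyclic order. The antipodal map of the $x$-sphere lifts to the orientation-reversing diffeomorphism
\[
R(x,y)=\bigl(-1/\bar x,\; i\,\bar y/\bar x^{k}\bigr).
\]
Write $T_c$ for the right-handed Dehn twist about $c$. Given positive integers $a=(a_1,\dots,a_k)$, let $M(a)$ be the mapping torus of $R\circ T_{u_1}^{a_1}\cdots T_{u_k}^{a_k}$. These are the manifolds of Theorem~\ref{thm:symplectic}. Nonorientability cannot be avoided here, since $S^1\times M$ is symplectic for every orientable surface bundle $M$ \cite{Thu76}.

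Etnyre, Min and Mukherjee conjectured that every closed oriented 3-manifold embeds in a closed symplectic 4-manifold \cite{EMM}. Mukherjee showed that an L-space with such an embedding bounds a definite 4-manifold \cite{Muk}. Daemi, Lidman and Miller Eismeier then disproved the conjecture with connected sums of spherical manifolds that have no definite filling \cite{DLME}. That obstruction requires the reduced Floer homology to vanish altogether. Our examples are far from this situation. Each $M(a)$ has positive first Betti number, a co-orientable taut foliation and a left-orderable fundamental group. Its orientation double cover has nonzero reduced Floer homology \cite{OSsymp} and does embed in a symplectic 4-manifold. However, an embedding of $M(a)$ itself would force reduced Floer homology to appear in a \emph{torsion} $\spinc$ structure of the double cover. Theorem~\ref{thm:symplectic} therefore comes down to the following computation.

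\begin{introtheorem}\label{thm:main}
Let $k\geq 3$ be odd and let $a_1,\dots,a_k$ be positive. The orientation double cover $Y$ of $M(a)$ has $b_1(Y)=1$, and $\dim\HF(Y,\mft)=2$ for every torsion $\spinc$ structure $\mft$.
\end{introtheorem}

Section~\ref{sec:cover} turns the conclusion of Theorem~\ref{thm:main} into an embedding obstruction. It also shows that the obstruction is a smooth phenomenon, and deduces that no taut $C^2$ foliation of $M(a)$ has orientable tangent bundle. Section~\ref{sec:triangle} proves Theorem~\ref{thm:main}. Two features of $R$ matter, and both need $k$ to be odd. First, $R$ exchanges the $u_i$ with the $v_i$, which makes the monodromy pseudo-Anosov. Second, $R^2=h$, which makes the orders of torsion subgroups add in a sequence of surgery triangles. We do not settle the case of odd $g\geq 3$. Nor do we produce an orientable example with nonzero reduced Floer homology; an irreducible one would contradict the L-space conjecture \cite{BGW,Juh}.

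Several ideas are borrowed. Applying Taubes' theorem on a finite cover goes back to Kotschick, Morgan and Taubes \cite{KMT}, and it is combined with splittings along L-spaces in \cite{Muk}; see also \cite{AL}. Our induction is modeled on Ozsv\'ath and Szab\'o's treatment of double covers of alternating links \cite{OSdouble}. In genus one, the Floer homology of the analogous torus bundles was found by Baldwin \cite{Bal}. Zero-surgeries on L-space knots also satisfy the conclusion of Theorem~\ref{thm:main}; the difficulty is to find hyperbolic examples with a free orientation-reversing involution. The question on exotic fillings that motivated \cite{EMM} has recently been answered, for fillings with unrestricted fundamental group, by Sadykov \cite{Sad}.

Manifolds are connected, and Heegaard Floer homology has coefficients in $\Z/2$, unless we say otherwise.

\section{The covering argument}\label{sec:cover}

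This section uses Seiberg--Witten invariants to restrict the nonorientable hypersurfaces of a symplectic 4-manifold.

\begin{definition}
A closed oriented 3-manifold $Y$ is \emph{Floer minimal} if $b_1(Y)=1$ and $\dim\HF(Y,\mft)=2$ for every torsion $\spinc$ structure $\mft$.
\end{definition}

By duality, this does not depend on the orientation of $Y$.

\begin{proposition}\label{prop:obstruction}
A closed nonorientable 3-manifold whose orientation double cover is Floer minimal has no smooth embedding in a closed symplectic 4-manifold.
\end{proposition}

We first translate the hypothesis into monopole Floer homology.

\begin{lemma}\label{lem:reduced}
Suppose $b_1(Y)=1$ and $\mft$ is torsion. Then $\dim\HF(Y,\mft)\geq 2$. If equality holds, then the reduced group $HM_{\rm red}(Y,\mft;\Q)$ is zero.
\end{lemma}

\begin{proof}
By \cite[Theorem 10.1]{OSprop}, $HF^\infty(Y,\mft;\Z)$ is free of rank two over $\Z[U,U^{-1}]$. Over any field, the kernel of $U$ on $HF^+(Y,\mft)$ therefore has dimension at least two. The exact sequence relating $\HF$ and $HF^+$ gives
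\[
\dim\HF(Y,\mft)=\dim\ker U+\dim\operatorname{coker}U,
\]
which proves the inequality. If the left side is two over $\Z/2$, it is at most two over $\Q$, so $U$ is surjective on $HF^+(Y,\mft;\Q)$. The isomorphism between Heegaard Floer and monopole Floer homology respects $U$ \cite{KLT}. Thus $HM_{\rm red}(Y,\mft;\Q)$ is a quotient of $HF^+(Y,\mft;\Q)$ on which $U$ is nilpotent, and it must vanish.
\end{proof}

We will use two theorems about a closed oriented 4-manifold $X$.

\begin{itemize}
\item[(T)] Suppose $\omega$ is a symplectic form on $X$, with canonical $\spinc$ structure $\mfs_\omega$, and $b^+(X)>1$. Then $\SW(X,\mfs_\omega)=\pm1$. If $e\in H^2(X;\Z)$ is nonzero and $\SW(X,\mfs_\omega+e)\neq0$, then $e\cdot[\omega]>0$ \cite{Tau94,Tau95}.
\item[(G)] Suppose $X=X_1\cup_Y X_2$ with $b^+(X_1),b^+(X_2)\geq1$. Let $\mfs$ be a $\spinc$ structure whose restriction $\mft$ to $Y$ is torsion, and let $\delta\colon H^1(Y;\Z)\to H^2(X;\Z)$ be the Mayer--Vietoris map. Then $\sum_{e\in\operatorname{im}\delta}\SW(X,\mfs+e)$ is the pairing of relative invariants lying in $HM_{\rm red}(Y,\mft)$ and $HM_{\rm red}(-Y,\mft)$ \cite[Sections 3.5, 3.6 and 27]{KM}. In particular, the sum is zero if $HM_{\rm red}(Y,\mft;\Q)=0$.
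\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Let $M$ be the manifold and $Y$ its orientation double cover. We have $b_1(M)\leq b_1(Y)=1$ and $0=\chi(M)=1-b_1(M)+b_2(M)$. Hence $b_2(M)=0$, and $H^2(M;\Z)$ is finite.

Suppose $M$ lies in a closed symplectic 4-manifold $(X,\omega)$. Since $X$ is orientable, the normal bundle of $M$ is its orientation line bundle. Cutting $X$ along $M$ thus gives a connected manifold $Z$ with boundary $Y$. Glue two copies of $Z$ by the deck transformation of $Y$. The result is a connected double cover
\[
p\colon \widetilde X=Z\cup_Y Z\longrightarrow X,\qquad p^{-1}(M)=Y,
\]
with symplectic form $\widetilde\omega=p^*\omega$. Both copies of $Z$ carry the orientation pulled back from $X$.

The form $\omega$ is exact near $M$. It is therefore cohomologous to a form $\omega'$ supported in the interior of $Z$, and $\int_Z\omega'\wedge\omega'=\int_X\omega\wedge\omega>0$. So $b^+(Z)\geq1$ and $b^+(\widetilde X)\geq2$.

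The restriction of $c_1(\mfs_{\widetilde\omega})$ to $Y$ is pulled back from $H^2(M;\Z)$, so it is torsion. Lemma~\ref{lem:reduced} and (G) give
\begin{equation}\label{eq:sum}
\sum_{e\in\operatorname{im}\delta}\SW(\widetilde X,\mfs_{\widetilde\omega}+e)=0.
\end{equation}
Because $\widetilde\omega$ is exact on $Y$, each $e=\delta\eta$ satisfies $e\cdot[\widetilde\omega]=\pm\int_Y\eta\wedge\widetilde\omega=0$. By (T), the term $e=0$ contributes $\pm1$ to \eqref{eq:sum} and every other term vanishes. This is a contradiction.
\end{proof}

In the other direction, the construction of Eliashberg and Thurston adapts to one-sided hypersurfaces.

\begin{proposition}\label{prop:foliation}
Let $M$ be a closed nonorientable aspherical 3-manifold with a taut $C^2$ foliation $\mathcal F$. If the bundle $T\mathcal F$ is orientable, then $M$ embeds smoothly in a closed symplectic 4-manifold.
\end{proposition}

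\begin{proof}
Lift $\mathcal F$ to the orientation double cover $Y$. The deck transformation $\iota$ preserves the orientation of the leaves and reverses their co-orientation. Tautness gives a closed 2-form $\Omega$ which is positive on the leaves \cite{Sul}, and by averaging we may assume $\iota^*\Omega=\Omega$. Likewise, there is a smooth 1-form $\alpha$ with $\alpha\wedge\Omega>0$ and $\iota^*\alpha=-\alpha$. For small $\epsilon>0$, the form $\Omega+\epsilon\,d(t\alpha)$ is symplectic on $Y\times[-1,1]$ and invariant under the free involution $(y,t)\mapsto(\iota y,-t)$.

The quotient contains $M$ and has boundary $Y$. It is a weak filling of any positive contact structure sufficiently close to the lifted foliation, and such contact structures exist by \cite{ET}. Every weak filling embeds in a closed symplectic 4-manifold \cite{Eli,Etn}.
\end{proof}

\begin{remark}
It follows that the manifolds of Theorem~\ref{thm:symplectic} have no taut $C^2$ foliation with orientable tangent bundle. It also follows that there are no examples with fiber a torus. Indeed, a matrix in $GL_2(\Z)$ of determinant $-1$ has a positive eigenvalue, and Proposition~\ref{prop:foliation} applies to the suspension of the corresponding linear foliation.
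\end{remark}

\begin{remark}
Every closed nonorientable 3-manifold $M$ has a locally flat embedding in a K\"ahler surface. To see this, glue a simply connected filling of $Y$ to the orientable $I$-bundle over $M$. The closed manifold obtained has fundamental group $\Z/2$. Add copies of $\mathbb{CP}^2$ and $\overline{\mathbb{CP}}{}^2$, at least one of each, until $b^+=2n-1$ and $b^-\geq10n$ for some $n$. Closed oriented 4-manifolds with a given finite cyclic fundamental group are classified up to homeomorphism by their intersection form, $w_2$-type and Kirby--Siebenmann invariant \cite{HK}. So the result is homeomorphic to a blowup of the elliptic surface $E(n)_{2,2}$.
\end{remark}

\section{The exact triangle argument}\label{sec:triangle}

We now forget the orientation-reversing symmetry and work with a larger family. Allow any $k\geq2$, and define $\Sigma$, $h$, $u_i$ and $v_i$ as before, with indices in $\Z/k$. The curve $v_i$ meets each of $u_i$ and $u_{i+1}$ once, and there are no other intersections. For $a,b\in\Z_{\geq0}^k$, put
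\[
A=\prod_i T_{u_i}^{a_i},\qquad B=\prod_i T_{v_i}^{-b_i},
\]
and let $Y(a,b)$ be the mapping torus of $hBA$. We choose the twists to commute with $h$.

\begin{proposition}\label{prop:minimal}
If every $a_i$ is positive, then $Y(a,b)$ is Floer minimal.
\end{proposition}

We outline the proof first. Section~\ref{sec:tools} collects the Floer theory, and Section~\ref{sec:details} carries out the induction.

\begin{proof}[Sketch of proof]
Let $\tau(Y)$ denote the order of the torsion subgroup of $H_1(Y;\Z)$. A manifold with $b_1=1$ is Floer minimal when the torsion part of $\HF$ has the least possible dimension, namely $2\tau$. As with L-spaces, this property propagates through surgery triangles in which $\tau$ is additive.

Since $h$ acts by $-1$ on homology, $\tau(Y(a,b))$ turns out to be a polynomial in $a$ and $b$ with non-negative coefficients. This supplies the additivity, and lets us remove the twists about the $v_i$ one at a time. We are eventually left with manifolds $Y(a,0)$, possibly of smaller genus. Each of these is surgery on a Floer simple knot of order at most two, and its Floer homology can be read off directly.
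\end{proof}

\subsection{Properties of Floer minimal manifolds}\label{sec:tools}

By the K\"unneth formula, the connected sum of a Floer minimal manifold with a lens space is Floer minimal. We need two further sources of examples.

\begin{lemma}\label{lem:triad}
Let $Y_0,Y_1,Y_2$ be Dehn fillings of a knot exterior $E$ along slopes of pairwise distance one, each with $b_1=1$. Suppose that a closed oriented surface $F\subset E$ is nonzero in each $H_2(Y_j;\Q)$, and that $\tau(Y_0)=\tau(Y_1)+\tau(Y_2)$. If $Y_1$ and $Y_2$ are Floer minimal, so is $Y_0$.
\end{lemma}

\begin{proof}
The groups $\HF(Y_j)$ form an exact triangle whose maps are induced by 2-handle cobordisms \cite{OSprop,OSdouble}. Each cobordism contains $F\times I$, so the triangle splits according to the value of $\langle c_1(\mft),[F]\rangle$. The summand where this value is zero consists of the torsion $\spinc$ structures, of which $Y_j$ has $\tau(Y_j)$. Hence
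\[
\sum_{\mft\ \mathrm{torsion}}\dim\HF(Y_0,\mft)\leq 2\tau(Y_1)+2\tau(Y_2)=2\tau(Y_0).
\]
Every term on the left is at least two by Lemma~\ref{lem:reduced}, so every term equals two.
\end{proof}

A knot $K$ in a rational homology sphere $Q$ is \emph{Floer simple} if $\dim\HFK(Q,K)=|H_1(Q;\Z)|$. Connected sums of Floer simple knots are Floer simple, by the K\"unneth formula \cite{OSrat}. Rasmussen and Rasmussen showed that if a slope lies in the interior of the set of L-space slopes of a knot exterior, then the core of that filling is Floer simple \cite{RR}.

\begin{lemma}\label{lem:simple}
Let $K\subset Q$ be Floer simple, with exterior $E$ and meridian $\mu$. Let $\lambda$ be a slope at distance one from $\mu$ with $2\lambda=0$ in $H_1(E;\Z)$. Then the filling $E(\lambda)$ is Floer minimal.
\end{lemma}

\begin{proof}
Since $\lambda$ is the rational longitude, $b_1(E(\lambda))=1$. Let $d\in\{1,2\}$ be the order of $\lambda$ in $H_1(E;\Z)$, which is also the order of $K$ in $H_1(Q;\Z)$. Each $\mfs\in\spinc(E)$ has $d$ extensions to $Q$.

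We use the immersed curve invariant of Hanselman, Rasmussen and Watson. Draw $\lambda$ horizontally and $\mu$ vertically, and let $C$ be the cylinder $H_1(\partial E;\R)/\langle d\lambda\rangle$, punctured at the lattice points. The punctures lie on $d$ vertical lines. The following facts are proved in \cite{HRW1,HRW2}.
\begin{itemize}
\item[(i)] Each $\mfs\in\spinc(E)$ determines a finite collection $\gamma_\mfs$ of homotopically nontrivial closed curves in $C$, equipped with local systems.
\item[(ii)] The minimal intersection number of $\gamma_\mfs$ with the $d$ vertical lines, weighted by the ranks of the local systems, is the dimension of the part of $\HFK(Q,K)$ lying over $\mfs$.
\item[(iii)] If $\mft$ extends $\mfs$ to a Dehn filling, then $\HF$ of the filling in $\mft$ is the Floer homology of $\gamma_\mfs$ with one lift to $C$ of a line of the filling slope missing the punctures.
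\end{itemize}

As $K$ is Floer simple, the number in (ii) is $d$. The groups $\HF(Q,\mft)$ have nonzero Euler characteristic, so by (iii) some component of $\gamma_\mfs$ winds around the cylinder. This component accounts for all $d$ intersections. It therefore has a local system of rank one and crosses each vertical line once. Any other component would lie in a strip without punctures, which (i) excludes.

Thus $\gamma_\mfs$ is a single curve, homotopic to a union of $d\leq2$ straight segments, one in each strip. By (iii), $\HF(E(\lambda),\mft)$ is its Floer homology with a horizontal circle. The two curves can be put in admissible position with at most two intersection points; when they are parallel, admissibility requires exactly two. So $\dim\HF(E(\lambda),\mft)\leq2$ for every $\mft$, and Lemma~\ref{lem:reduced} finishes the proof.
\end{proof}

\subsection{Detailed argument}\label{sec:details}

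We start with the manifolds at which the induction ends. It is convenient to allow $k=1$ when $b=0$. In that case $\Sigma$ is a sphere and $Y(a,0)=S^1\times S^2$.

\begin{lemma}\label{lem:base}
For all $k\geq1$ and $a\in\Z_{\geq0}^k$, the manifold $Y(a,0)$ is Floer minimal.
\end{lemma}

\begin{proof}
This is clear for $k=1$. For $k\geq2$, choose disjoint $h$-invariant annuli about the $u_i$ that contain the support of $A$. The map $hA$ reverses the core of each annulus and exchanges its boundary circles. Its mapping torus on the $i$th annulus is therefore the orientable $I$-bundle over the Klein bottle, which we call $E_i$. The complement of the annuli consists of two copies of a $k$-holed sphere $P$, exchanged by $h$. Hence
\[
Y(a,0)=(P\times S^1)\cup E_1\cup\dots\cup E_k.
\]

On $\partial E_i$, let $\lambda_i$ be the slope of $\partial P$ and $\mu_i$ the slope of the $S^1$ factor. Two copies of $\lambda_i$ bound the annulus, so $\lambda_i$ is the rational longitude of $E_i$. Every other filling of $E_i$ is spherical or is $\mathbb{RP}^3\#\mathbb{RP}^3$, and so is an L-space; see \cite{BGW}. Thus $\mu_i$ is an interior L-space slope, and the core $K_i$ of $E_i(\mu_i)$ is Floer simple.

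Remove $D^2\times S^1$ from $Y(a,0)$, where $D^2\subset P$ is a small disk. What remains is the standard model for the exterior $E$ of $K_1\#\cdots\#K_k$, with the $S^1$ factor as meridian. We have $Y(a,0)=E(\lambda)$ for $\lambda=\partial D^2$. The twice-punctured fiber $\Sigma\cap E$ has boundary $2\lambda$, so Lemma~\ref{lem:simple} applies.
\end{proof}

Next we introduce the third terms of the triangles. Place the $v_i$ in one fiber of $Y(a,0)$, with meridians $m_i$ and surface-framed longitudes $l_i$. With suitable orientations, $Y(a,b)$ is the result of surgery on these curves with slopes $m_i+b_il_i$. We extend the notation by allowing $b_i=\infty$, which stands for the slope $l_i$.

The fiberwise involution $h$ presents $Y(a,b)$ as a double cover of $S^2\times S^1$ branched over a link $L(a,b)$. To draw this link, begin with $2k$ vertical strands arranged around the circle $|x|=1$. At one level, insert $a_i$ half-twists between the two strands belonging to $u_i$. At another level, insert $-b_i$ half-twists between the two strands belonging to $v_i$; if $b_i=\infty$, insert a cap and a cup instead.

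Let $\zeta\subset Y(a,b)$ be the preimage of the axis $\{0\}\times S^1$. It is connected, because $h$ exchanges the two points over $x=0$. The meridians of $L(a,b)$ and the axis generate the first homology of the link complement, so this condition determines the double cover. Moreover, a fiber $\Sigma$ away from the two levels has intersection number $\pm2$ with $\zeta$. This remains true after any surgeries on the $u_i$ and $v_i$ at those levels. That fiber will serve as the surface $F$ whenever we use Lemma~\ref{lem:triad}.

To state the homology computation, let $S$ be a proper subset of $\Z/k$. Joining $i$ to $i+1$ for every $i\in S$ divides $\Z/k$ into $k-|S|$ intervals, which we call the \emph{blocks} of $S$. Put
\[
\varepsilon(a_1,\dots,a_\ell)=\sum_{j=1}^{\ell}\ \prod_{i\neq j}a_i,
\]
so that $\varepsilon=1$ when $\ell=1$. Let $\Gamma_S(a)$ be the product, over all blocks of $S$, of $\varepsilon$ evaluated on the entries of $a$ in that block. For finite $b$, define
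\begin{equation}\label{eq:D}
D(a,b)=\sum_{S\subsetneq\Z/k}4^{\,k-1-|S|}\;\Gamma_S(a)\prod_{i\in S}b_i .
\end{equation}
If some entries of $b$ are $\infty$, define $D(a,b)$ by differentiating \eqref{eq:D} once in each of those variables.

\begin{lemma}\label{lem:homology}
Let $a\in\Z_{\geq0}^k$ and $b\in(\Z_{\geq0}\cup\{\infty\})^k$. If $D(a,b)>0$, then $Y(a,b)$ has $b_1=1$ and $\tau=D(a,b)$.
\end{lemma}

\begin{proof}
The case $k=1$, $b=0$ is immediate, so assume $k\geq2$. Cutting along a fiber shows that $H_1(Y(a,b);\Z)=\Z\oplus G$, where $G$ has the following square presentation. The generators are a basis of $H_1(\Sigma;\Z)$ together with $m_1,\dots,m_k$. There are $2k-2$ relations from regluing the fiber, and one relation from each surgery slope. The determinant is linear in each slope. It is thus affine in each $b_i$, and putting $b_i=\infty$ has the effect of differentiating in $b_i$. For finite $b$, eliminating the $m_i$ leaves the presentation matrix $1-(hBA)_*$. So it suffices to prove that $\det(1-(hBA)_*)$ is given by \eqref{eq:D}.

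Choose the sign of the intersection pairing so that $(T_c)_*x=x+\langle x,c\rangle c$. Since $h_*=-1$ and $\det B_*=1$,
\[
\det(1-(hBA)_*)=\det(B_*^{-1}+A_*)=\det(2+\Phi\Psi).
\]
Here $\Phi\colon\R^{2k}\to H_1(\Sigma;\R)$ and $\Psi\colon H_1(\Sigma;\R)\to\R^{2k}$ are given by
\[
\Phi(s,t)=\sum_i (s_iu_i+t_iv_i),\qquad \Psi(x)=\bigl(a_i\langle x,u_i\rangle,\ b_i\langle x,v_i\rangle\bigr)_i.
\]
Let $N$ be the matrix with entries $\langle u_i,v_j\rangle$, and let $\mathbf a,\mathbf b$ be the diagonal matrices with entries $a_i,b_i$. As $\dim H_1(\Sigma;\R)=2k-2$, Sylvester's determinant identity gives
\[
\det(2+\Phi\Psi)=\tfrac14\det(2+\Psi\Phi)
=\tfrac14\det\begin{pmatrix}2&-\mathbf aN\\ \mathbf bN^T&2\end{pmatrix}
=\tfrac14\det\bigl(4+\mathbf b\,N^T\mathbf aN\bigr).
\]
The coefficient of $\prod_{i\in S}b_i$ is therefore $4^{k-1-|S|}$ times the principal minor of $N^T\mathbf aN$ indexed by $S$.

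The union of the $v_i$ separates $\Sigma$, so $\det N=0$ and the term $S=\Z/k$ vanishes. For proper $S$, the principal submatrix splits as a direct sum over the blocks. A block with entries $a_1,\dots,a_\ell$ contributes a tridiagonal matrix of size $\ell-1$, with diagonal entries $a_j+a_{j+1}$ and off-diagonal entries $\pm a_{j+1}$. By the Cauchy--Binet formula, its determinant is $\varepsilon(a_1,\dots,a_\ell)$.
\end{proof}

The induction has two stages. The first treats the case where no twisting about the $v_i$ remains.

\begin{lemma}\label{lem:blocks}
Let $S\subsetneq\Z/k$, and let $b_i=\infty$ for $i\in S$ and $b_i=0$ otherwise. Suppose $a\in\Z_{\geq0}^k$ has positive entries in every block of length at least two. Then $Y(a,b)$ is Floer minimal.
\end{lemma}

\begin{proof}
Let $r=k-|S|$ be the number of blocks. By Lemma~\ref{lem:homology}, $Y(a,b)$ has $b_1=1$ and
\begin{equation}\label{eq:blocks}
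\tau(Y(a,b))=4^{\,r-1}\,\Gamma_S(a).
\end{equation}
We induct on $k+\sum a_i$. If $S$ is empty, we are done by Lemma~\ref{lem:base}. Otherwise, after a cyclic relabeling, there is a block with entries $a_1,\dots,a_\ell$ and $\ell\geq2$.

Cut $S^2\times S^1$ at the level between the caps and the cups. The part of $L(a,b)$ belonging to our block becomes a pretzel tangle in a ball disjoint from the axis. It has $\ell$ columns with $a_1,\dots,a_\ell$ half-twists, and adjacent columns are joined at the top and at the bottom. Only the leftmost and rightmost strands leave the ball.

Resolve a crossing of the first column in both ways. In the double cover, this gives manifolds $Y'$ and $Y''$ which, together with $Y(a,b)$, are fillings of the exterior of $u_1$ along slopes of pairwise distance one. We claim that both are Floer minimal.

\begin{itemize}
\item For $Y'$, the first column is replaced by a cap and a cup. An isotopy in the ball deletes this column. So $Y'$ is the manifold in which $k$ is lowered by one and the block is replaced by $(a_2,\dots,a_\ell)$. It is Floer minimal by induction.
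\item For $Y''$, the block becomes $(a_1-1,a_2,\dots,a_\ell)$. If $a_1\geq2$, then $Y''$ is Floer minimal by induction. If $a_1=1$, the tangle consists of two vertical strands, with the $(2,a_j)$ torus links for $2\leq j\leq\ell$ attached to the right-hand strand by connected sum. Then $Y''$ is a connected sum of lens spaces with the manifold in which the block is replaced by the single entry $0$. The latter is Floer minimal by induction, and hence so is $Y''$.
\end{itemize}

Formula \eqref{eq:blocks} holds for $Y'$ and $Y''$ too, with the same $r$. This includes the case $a_1=1$, since $\varepsilon(0,a_2,\dots,a_\ell)=a_2\cdots a_\ell>0$. The identity
\[
\varepsilon(a_1,a_2,\dots,a_\ell)=\varepsilon(a_2,\dots,a_\ell)+\varepsilon(a_1-1,a_2,\dots,a_\ell)
\]
now shows that $\tau(Y(a,b))=\tau(Y')+\tau(Y'')$. Lemma~\ref{lem:triad} completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimal}]
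Fix $a$ with positive entries. We show that $Y(a,b)$ is Floer minimal for every $b\in(\Z_{\geq0}\cup\{\infty\})^k$ with at least one finite entry. All coefficients in \eqref{eq:D} are positive, so $D(a,b)>0$ for every such $b$, and Lemma~\ref{lem:homology} applies.

We induct on the sum of the finite entries of $b$. When this sum is zero, the claim is Lemma~\ref{lem:blocks}. Otherwise, choose $i$ with $0<b_i<\infty$.

Suppose first that $b_i$ is the only finite entry. The curves $v_1,\dots,v_k$ cut $\Sigma$ into two $k$-holed spheres. The surface-framed surgeries on the $v_j$ with $j\neq i$ cap off one of these to a disk bounded by $l_i$. Thus $v_i$ becomes an unknot with zero framing $l_i$, and surgery with slope $m_i+b_il_i$ does not change the manifold. We may replace $b_i$ by $0$.

Now suppose that there is another finite entry. Let $b'$ and $b''$ be obtained from $b$ by replacing $b_i$ with $\infty$ and with $b_i-1$, respectively. Both $Y(a,b')$ and $Y(a,b'')$ are Floer minimal by induction. The slopes $m_i+b_il_i$, $l_i$ and $m_i+(b_i-1)l_i$ have pairwise distance one. Since $D$ is affine in $b_i$,
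\[
D(a,b)=D(a,b')+D(a,b'').
\]
By Lemmas~\ref{lem:homology} and~\ref{lem:triad}, $Y(a,b)$ is Floer minimal.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:symplectic} and~\ref{thm:main}]
Let $k\geq3$ be odd, and let $f=RA$ be the monodromy of $M(a)$. Direct substitution gives $R^2(x,y)=(x,(-1)^ky)$, so $R^2=h$. On the circle $|x|=1$, the map $R$ covers $x\mapsto-x$, which moves each of the $2k$ arcs forward by $k$ places. As $k$ is odd, $R$ exchanges the $u_i$ with the $v_i$. As $R$ reverses orientation, $R^{-1}T_cR=T_{R^{-1}(c)}^{-1}$. Up to isotopy, we therefore have
\[
f^2=R^2\,(R^{-1}AR)\,A=hBA,\qquad\text{where } b_i=a_{i+(k+1)/2}.
\]
The orientation double cover of $M(a)$ is the mapping torus of $f^2$, which is $Y(a,b)$. Proposition~\ref{prop:minimal} now gives Theorem~\ref{thm:main}. By Proposition~\ref{prop:obstruction}, $M(a)$ embeds in no closed symplectic 4-manifold.

The multicurves $\bigcup u_i$ and $\bigcup v_i$ cut $\Sigma$ into four $2k$-gons, so they fill $\Sigma$ and are in minimal position. The word $BA$ twists positively about every $u_i$ and negatively about every $v_i$, so it is pseudo-Anosov by Penner's theorem \cite{Pen}. Since $f^4=(BA)^2$, the map $f$ is pseudo-Anosov as well, and $M(a)$ is hyperbolic by Thurston's theorem \cite{Thu98}.

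Finally, take $a=(n,\dots,n)$, so that $b=a$. By \eqref{eq:D}, the order $\tau(Y(a,a))$ is strictly increasing in $n$; for $g=2$ it equals $(3n^2+4)^2$. These manifolds $M(a)$ are therefore pairwise non-homeomorphic.
\end{proof}

\end{document}
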